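\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\title{Fermionic coinvariants beyond the dimension of a Borel subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the quotient of the exterior algebra of a simple Lie algebra $\fg$ by the ideal generated by the invariant forms of positive degree. Several known results suggest that this quotient should vanish above the dimension of a Borel subalgebra. We prove that this fails for every simple Lie algebra, with at most eleven exceptions of small rank. In each classical series the quotient is nonzero in a degree at least $(9/16-o(1))\dim\fg$. These bounds come from an exact computation of one isotypic component for each parabolic subalgebra. The computation also gives explicit cohomology classes for all the supercharges $\tr y^{2e+1}$ of the fermionic one-matrix model. We do not prove a matching upper bound.
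\end{abstract}

\maketitle

\section*{Introduction}

Let $\fg$ be a complex reductive Lie algebra. By a theorem of Kostant \cite{ko1}, the quotient of $S(\fg^*)$ by the invariants of positive degree is the coordinate ring of the nilpotent cone, and $S(\fg^*)$ is free over the invariants. Kostant proved a similar separation of variables for the Clifford algebra in \cite{ko2}. The exterior algebra, however, is not free over its invariants, and less is known about its \emph{coinvariant algebra}
\[
R(\fg)=\Lambda(\fg^*)\big/\big(\Lambda^{>0}(\fg^*)^{\fg}\big).
\]
The adjoint isotypic component of $\Lambda(\fg^*)$ was described, as a module over the invariants, by De Concini, Papi and Procesi \cite{dpp}. For fermionic coinvariants of finite reflection groups, see Kim and Rhoades \cite{kr}.

We are concerned here with the largest degree $D(\fg)$ in which $R(\fg)$ is nonzero. For simple $\fg$ there is a natural candidate, namely the dimension of a Borel subalgebra $\fb$. It is suggested by the following facts.
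\begin{enumerate}
\item All invariant forms of positive degree vanish on $\fb$, so $D(\fg)\geq\dim\fb$. No other subspace gives more, since already the Cartan $3$-form is nonzero on every subspace of larger dimension; see Hivert \cite{hi}.
\item For $\fsl_n$, the cohomology of multiplication by the Cartan $3$-form vanishes above degree $\dim\fb$; see Chen \cite{ch}, and also Troost \cite{tr} for related models.
\item Kuzmin's conjecture \cite{ku} predicts that the free algebra of characteristic zero satisfying $x^n=0$ has top degree $n(n+1)/2-1$. This algebra is obtained from generic $n\times n$ matrices by setting all traces of positive degree equal to zero, and the predicted degree is $\dim\fb$ for $\fsl_n$.
\end{enumerate}
We have not found a lower bound better than $\dim\fb=(1/2+o(1))\dim\fg$ in the literature. Our main result shows that this candidate is wrong, and that in the classical series it is wrong to leading order.

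\begin{maintheorem}\label{main}
Let $\fg$ be a complex simple Lie algebra.
\begin{enumerate}
\item We have $D(\fg)>\dim\fb$, except possibly in the types
\[
A_1,\dots,A_6,\quad B_2,\quad B_3,\quad C_3,\quad D_4,\quad G_2 .
\]
\item If $\fg$ is classical of rank $r$, then
\[
D(\fg)\geq \tfrac{9}{16}\dim\fg-O(r).
\]
\item If $4$ divides $n$, then the part of $R(\fsl_n)$ of degree $9n^2/16$ has dimension at least $2^{3n^2/8}$.
\end{enumerate}
\end{maintheorem}

The theorem is a partial result: it does not determine $D(\fg)$, and we do not prove that the constant $9/16$ is optimal. The equality $D(\fg)=\dim\fb$ which it refutes has not, to our knowledge, been stated as a conjecture in print. Kuzmin's conjecture itself is not affected.

The proof goes as follows. Choose a parabolic subalgebra $\fl\oplus\fu$, and let $\omega$ be the product of a basis of the linear forms vanishing on it. On multiples of $\omega$, an invariant form of $\fg$ acts through its restriction to $\fl$. Enlarging $\fb$ to $\fl\oplus\fu$ gains one degree for each positive root of $\fl$. The cost is the degree of each primitive invariant of $\fg$ which survives restriction to $\fl$. This cost is paid only once, however many simple factors of $\fl$ carry an invariant of that degree. For $\gl_n$ with $k$ equal blocks, one obtains the degree
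\[
n^2\Big(\frac12+\frac1{2k}-\frac1{k^2}\Big),
\]
which is largest for $k=4$.

Section \ref{sec:background} fixes notation and recalls the structure of the invariant forms. In Section \ref{sec:parabolic} we compute the isotypic component attached to a parabolic subalgebra. Section \ref{sec:matrices} treats matrices, including the application to supercharges. Theorem \ref{main} is proved in Section \ref{sec:simple}, and Section \ref{sec:conclusion} lists what remains open.

\section{Background and notation}\label{sec:background}

\subsection*{Invariant forms}
For a complex reductive Lie algebra $\fg$, we write $J(\fg)=\Lambda(\fg^*)^{\fg}$. If $K$ is a compact connected group with complexified Lie algebra $\fg$, then $J(\fg)$ is the algebra of bi-invariant forms on $K$. Averaging against Haar measure identifies it with the Hopf algebra $H^*(K,\C)$. We denote its graded subspace of primitive elements by $P(\fg)$. The \emph{degrees of $\fg$} are the degrees of a homogeneous basis of $P(\fg)$, counted with multiplicity.

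We use the following classical theorem of Hopf, Koszul and Samelson; see \cite{ghv,kz}.

\begin{theorem}\label{hks}
Let $\fg$ be reductive.
\begin{enumerate}
\item $J(\fg)$ is the exterior algebra on $P(\fg)$. The degrees of $\fg$ are odd, and their sum is $\dim\fg$.
\item If $\fl\subset\fg$ is a Levi subalgebra, then the restriction map $\res:J(\fg)\to J(\fl)$ sends $P(\fg)$ into $P(\fl)$.
\end{enumerate}
\end{theorem}

The degrees of a direct sum are those of the summands, and each dimension of the center contributes a degree $1$. For simple algebras the degrees are the numbers $2m+1$, where $m$ runs over the exponents \cite{bou}:
\begin{center}
\begin{tabular}{ll}
\hline
Type & Degrees\\
\hline
$A_r$ & $3,5,\dots,2r+1$\\
$B_r$, $C_r$ & $3,7,\dots,4r-1$\\
$D_r$ & $3,7,\dots,4r-5$, and $2r-1$\\
$G_2$ & $3,11$\\
$F_4$ & $3,11,15,23$\\
$E_6$ & $3,9,11,15,17,23$\\
$E_7$ & $3,11,15,19,23,27,35$\\
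$E_8$ & $3,15,23,27,35,39,47,59$\\
\hline
\end{tabular}
\end{center}

\begin{example}\label{gl}
Let $y=(y_{ij})$ be the matrix of coordinate $1$-forms on $\gl_n$. The forms
\[
p_j=\tr y^{2j-1},\qquad 1\leq j\leq n,
\]
are a basis of $P(\gl_n)$. The Amitsur--Levitzki theorem says that $y^{2n}=0$, so that $p_j=0$ for $j>n$; see \cite{ko0,pr}. Since $\Lambda(\gl_n^*)=\Lambda(\fsl_n^*)\otimes\Lambda(\C p_1)$, we have $R(\gl_n)=R(\fsl_n)$.
\end{example}

\subsection*{Parabolic subalgebras}
Fix a Cartan subalgebra $\ft\subset\fb$. A subset of the simple roots determines a decomposition
\[
\fg=\fu^-\oplus\fl\oplus\fu,
\]
where $\fl\supset\ft$ is a Levi subalgebra and $\fl\oplus\fu\supset\fb$. We use it to regard $(\fu^-)^*$, $\fl^*$ and $\fu^*$ as subspaces of $\fg^*$.

\begin{notation}
We let $N(\fl)$ be the number of positive roots of $\fl$, so that
\begin{equation}\label{dims}
\dim\fl+\dim\fu=\dim\fb+N(\fl).
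\end{equation}
We let $\omega$ be a generator of the top exterior power of $(\fu^-)^*$. It has degree $\dim\fu$, and its weight $\lambda$ is the sum of the roots of $\fu$. This weight is dominant, and $V_\lambda$ denotes the corresponding irreducible module. For a finite-dimensional completely reducible $\fg$-module $M$, we identify
\[
M[\lambda]=\Hom_{\fg}(V_\lambda,M)
\]
with the space of highest weight vectors of weight $\lambda$ in $M$. The functor $M\mapsto M[\lambda]$ is exact.
\end{notation}

\section{Parabolic components}\label{sec:parabolic}

In this section $\fg$ is reductive. We begin with a standard argument on extreme weights. For $\fl=\ft$ it gives the familiar highest weight vectors of weight $2\rho$, as in \cite{ko2,ch}.

\begin{lemma}\label{highest}
We have $\Lambda(\fg^*)[\lambda]=J(\fl)\wedge\omega$, and the map $\beta\mapsto\beta\wedge\omega$ is injective on $J(\fl)$.
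\end{lemma}

\begin{proof}
Choose $h\in\ft$ on which the simple roots of $\fl$ vanish and the other simple roots take the value $1$. The eigenvalues of $h$ are positive on $(\fu^-)^*$, zero on $\fl^*$ and negative on $\fu^*$. Hence the largest eigenvalue of $h$ on $\Lambda(\fg^*)$ is $\lambda(h)$, and its eigenspace is $\Lambda(\fl^*)\wedge\omega$. In particular, a vector of weight $\lambda$ can be written uniquely as $\beta\wedge\omega$, with $\beta\in\Lambda(\fl^*)$ of weight zero.

The root vectors of $\fu$ raise the eigenvalue of $h$, so they annihilate $\beta\wedge\omega$. The line $\C\omega$ is stable under $\fl$, so the root vectors of $\fl$ annihilate $\omega$. Thus $\beta\wedge\omega$ is a highest weight vector for $\fg$ if and only if $\beta$ is a highest weight vector for $\fl$. As $\beta$ has weight zero, this means that $\beta\in J(\fl)$.
\end{proof}

\begin{lemma}\label{action}
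For $a\in J(\fg)$ we have $a\wedge\omega=\res(a)\wedge\omega$.
\end{lemma}

\begin{proof}
Expand $a$ in monomials in a basis of $\fg^*$ made of weight vectors. Every monomial which occurs has eigenvalue zero for the element $h$ above. If such a monomial does not belong to $\Lambda(\fl^*)$, it therefore has a factor in $(\fu^-)^*$, and its product with $\omega$ is zero. The sum of the remaining terms is $\res(a)$.
\end{proof}

\begin{theorem}\label{component}
Let $d_1,\dots,d_s$ be the degrees of a homogeneous basis of $P(\fl)/\res P(\fg)$. Then the graded multiplicity of $V_\lambda$ in $R(\fg)$ is
\[
\sum_{d\geq0}\dim\big(R(\fg)_d[\lambda]\big)\,t^d
=t^{\dim\fu}\prod_{i=1}^s(1+t^{d_i}).
\]
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_r$ be a homogeneous basis of $P(\fg)$. By Theorem \ref{hks}(1), there is an exact sequence of $\fg$-modules
\[
\Lambda(\fg^*)^{\oplus r}\longrightarrow\Lambda(\fg^*)\longrightarrow R(\fg)\longrightarrow0,
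\]
whose first map is $(\xi_i)\mapsto\sum_i a_i\wedge\xi_i$. We apply the exact functor $M\mapsto M[\lambda]$. By Lemmas \ref{highest} and \ref{action}, the result is
\[
R(\fg)[\lambda]\simeq J(\fl)\Big/\sum_i\res(a_i)\wedge J(\fl),
\]
with degrees shifted by $\dim\fu$. By Theorem \ref{hks}, the algebra $J(\fl)$ is the exterior algebra on $P(\fl)$, and the elements $\res(a_i)$ lie in $P(\fl)$. The quotient is therefore the exterior algebra on $P(\fl)/\res P(\fg)$.
\end{proof}

To obtain lower bounds, it is not necessary to compute the restriction map. Let $c(\fl)$ be the sum of the degrees common to $\fg$ and $\fl$, each counted with the smaller of its two multiplicities.

\begin{corollary}\label{bound}
For every Levi subalgebra $\fl$ we have
\[
D(\fg)\geq\dim\fb+N(\fl)-c(\fl).
\]
\end{corollary}

\begin{proof}
The graded space $\res P(\fg)$ is a quotient of $P(\fg)$ and a subspace of $P(\fl)$. The sum of its degrees is thus at most $c(\fl)$. The degrees of $\fl$ add up to $\dim\fl$, so $d_1+\dots+d_s\geq\dim\fl-c(\fl)$. The result follows from Theorem \ref{component} and \eqref{dims}.
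\end{proof}

\section{Matrices}\label{sec:matrices}

Let $\fg=\gl_n$, and let $\fl=\gl_{n_1}\oplus\dots\oplus\gl_{n_k}$ be block diagonal, with $n_1\geq\dots\geq n_k\geq1$. We set
\[
m=\dim\fu=\frac12\Big(n^2-\sum_{i=1}^kn_i^2\Big).
\]

\begin{proposition}\label{glmult}
The graded multiplicity of $V_\lambda$ in $R(\gl_n)$ is
\[
t^m\prod_{i=2}^k\prod_{j=1}^{n_i}(1+t^{2j-1}).
\]
In particular, $V_\lambda$ occurs in degree $m+n_2^2+\dots+n_k^2$.
\end{proposition}

\begin{proof}
Let $p_j^{(i)}$ be the form $p_j$ of the $i$th block. By Example \ref{gl}, the forms $p_j^{(i)}$ with $j\leq n_i$ are a basis of $P(\fl)$, and
\begin{equation}\label{restriction}
\res(p_j)=\sum_{i:\,n_i\geq j}p_j^{(i)}.
\end{equation}
Hence the forms $p_j^{(i)}$ with $i\geq2$ and $j\leq n_i$ give a basis of $P(\fl)/\res P(\gl_n)$. We conclude by Theorem \ref{component}.
\end{proof}

\begin{example}
For $n=8$ and four blocks of size $2$, the multiplicity is $t^{24}(1+t)^3(1+t^3)^3$. Thus $R(\fsl_8)$ is nonzero in degree $36$, while a Borel subalgebra of $\fsl_8$ has dimension $35$.
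\end{example}

\begin{proposition}\label{four}
For $n\geq4$ we have
\[
D(\fsl_n)\geq\frac{n^2}2+\Big\lfloor\frac n4\Big\rfloor^2.
\]
If $n=4a$, then $\dim R(\fsl_n)_{9a^2}\geq2^{6a^2}$.
\end{proposition}

\begin{proof}
Write $n=4a+b$ with $0\leq b\leq3$. Take four blocks of size $a$ and $b$ blocks of size $1$. The degree given by Proposition \ref{glmult} is
\[
\tfrac12(n^2-4a^2-b)+3a^2+b=\tfrac12n^2+a^2+\tfrac12b,
\]
which proves the first assertion.

Suppose that $b=0$, so that this degree is $9a^2$. The coordinates of $\lambda$ in the $i$th block are all equal to $a(5-2i)$. If the indices $\mu<\nu$ lie in blocks $i<j$, then
\[
\lambda_\mu-\lambda_\nu=2a(j-i)>a(j-i)+a-1\geq\nu-\mu .
\]
There are $6a^2$ such pairs. In Weyl's formula
\[
\dim V_\lambda=\prod_{\mu<\nu}\Big(1+\frac{\lambda_\mu-\lambda_\nu}{\nu-\mu}\Big),
\]
each of them contributes a factor greater than $2$, and the other pairs contribute~$1$.
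\end{proof}

We next consider a single invariant. Multiplication by $Q=\tr y^{2e+1}$ is a differential on $\Lambda(\gl_n^*)$. Its cohomology is the space of BPS states of the fermionic one-matrix model with supercharge $Q$. The case $e=1$ is solved in \cite{ch}, and higher odd powers are studied by Tierz \cite{ti}.

\begin{proposition}\label{bps}
Let $e\geq1$, and suppose that $n_1\leq e$. Then the graded multiplicity of $V_\lambda$ in the cohomology of $Q$ is
\[
t^m\prod_{i=1}^k\prod_{j=1}^{n_i}(1+t^{2j-1}).
\]
Consequently, if $n=ae+b$ with $0\leq b<e$, the cohomology of $Q$ is nonzero in both of the degrees $\frac12\big(n^2\pm(ae^2+b^2)\big)$.
\end{proposition}

\begin{proof}
We have $Q=p_{e+1}$, so $\res(Q)=0$ by \eqref{restriction}. By Lemmas \ref{highest} and \ref{action}, the differential is zero on $\Lambda(\gl_n^*)[\lambda]=J(\fl)\wedge\omega$. Since $M\mapsto M[\lambda]$ commutes with taking cohomology, this gives the formula. For the last assertion, take $a$ blocks of size $e$, together with one block of size $b$ if $b>0$. The lowest and highest terms of the formula then have the stated degrees.
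\end{proof}

For $e=1$ the formula reads $t^{n(n-1)/2}(1+t)^n$, in agreement with \cite[(2.21)]{ch}.

\section{Simple Lie algebras}\label{sec:simple}

\begin{proof}[Proof of Theorem \ref{main}]
(1) We apply Corollary \ref{bound} to the Levi subalgebras in the table below. Simple roots are numbered as in \cite{bou}, and the last column is the resulting lower bound for $D(\fg)-\dim\fb$.
\begin{center}
\begin{tabular}{lllcc}
\hline
$\fg$ & Simple roots of $\fl$ & Type of $[\fl,\fl]$ & $N(\fl)$ & Gain\\
\hline
$A_r$, $r\geq7$ & $1,3,5,7$ & $4A_1$ & $4$ & $1$\\
$B_r$, $C_r$, $r\geq4$ & $1,2,4$ & $A_2+A_1$ & $4$ & $1$\\
$D_r$, $r\geq5$ & $1,2,4$ & $A_2+A_1$ & $4$ & $1$\\
$F_4$ & $1,2,4$ & $A_2+A_1$ & $4$ & $1$\\
$E_6$ & all except $4$ & $2A_2+A_1$ & $7$ & $4$\\
$E_7$ & all except $5$ & $A_4+A_2$ & $13$ & $10$\\
$E_8$ & all except $3$ & $A_6+A_1$ & $22$ & $19$\\
\hline
\end{tabular}
\end{center}
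In each row, the list in Section \ref{sec:background} shows that the only degree common to $\fg$ and $\fl$ is $3$, which has multiplicity one in $\fg$. Hence $c(\fl)=3$, and the gain is $N(\fl)-3>0$. The types missing from the table are exactly those in the statement.

(2) Type $A$ is covered by Proposition \ref{four}. Let $\fg$ be of type $B_r$, $C_r$ or $D_r$ with $r\geq4$, and put $a=\lfloor r/2\rfloor$. The simple roots $1,\dots,a-1$ and $a+1,\dots,2a-1$ define a Levi subalgebra of type $2A_{a-1}$, with $N(\fl)=a(a-1)$. Its degrees are at most $2a-1$. In that range the degrees of $\fg$ are the numbers $4i-1$ with $1\leq i\leq a/2$, each occurring once. The extra degree $2r-1$ of type $D_r$ lies outside the range. Thus
\[
c(\fl)\leq\sum_{1\leq i\leq a/2}(4i-1)\leq\frac{a(a+1)}2 .
\]
Since $\dim\fb\geq\frac12\dim\fg$ and $\dim\fg=2r^2+O(r)$, Corollary \ref{bound} gives
\[
D(\fg)\geq\frac12\dim\fg+\frac{a(a-3)}2
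\geq r^2+\frac{r^2}8-O(r)
\geq\frac9{16}\dim\fg-O(r).
\]

(3) This is the second assertion of Proposition \ref{four}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The main question left open is whether $D(\fg)/\dim\fg$ tends to $9/16$ in the classical series. Theorem \ref{component} is exact for the highest weights attached to parabolic subalgebras, but it gives no information on the other isotypic components. For the same reason, we have not decided whether $D(\fg)=\dim\fb$ in the eleven types excluded from Theorem \ref{main}(1).

A related question is whether the two degrees in Proposition \ref{bps} are the lowest and highest in which $\tr y^{2e+1}$ has cohomology. This is so for $e=1$, where the Laplacian is an affine function of the Casimir operator \cite{ch}. We know of no substitute for that identity when $e>1$.

Finally, one may ask whether the mechanism used here has a counterpart for algebras satisfying $x^n=0$. Their nilpotency index lies between Kuzmin's bound $n(n+1)/2$ and Razmyslov's bound $n^2$ \cite{ra}, the latter recently lowered to $n^2-2$ for $n\geq3$ by Goel \cite{go}. That problem concerns covariants of trivial and adjoint type in many matrices. Our classes lie in representations with large highest weight, so they do not apply to it directly.

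\end{document}
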